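\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Y}{\mathrm{Y}}
\newcommand{\Ynm}{\mathrm{Y}_{n,m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ecc}{\operatorname{ecc}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\dist}{\operatorname{dist}}

\title{Yoke Graphs via Height Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Yoke graphs $\Ynm$ are flip graphs whose diameters and automorphism groups were determined by Jennings.
We give short, self-contained proofs of both results.
Writing vertices as height functions turns the distance into a minimum of sums of absolute values.
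One estimate and two examples then give the diameter for all $n$ and $m$ at once.
The automorphism group is found by recovering the position of each flip from the $4$-cycles of the graph.
\end{abstract}

\section{Introduction}

Jennings \cite{paper,thesis} defined the Yoke graphs $\Ynm$ as a common model for three families of flip graphs: those on colored triangle-free triangulations ($m=n-4$), on geometric caterpillars ($m=n-3$) and on arc permutations ($m=n-2$).
The diameter of the first family had been found by Adin, Firer and Roichman \cite{AFR}, and that of the third by Elizalde and Roichman \cite{ER}.

The only proof we know of the general diameter formula is the one in \cite{paper,thesis}.
It passes to a larger graph, the dYoke graph, rearranges the steps of geodesics in that graph, and then analyzes paths according to their pivots, walls and intervals.
A second argument in \cite[Section 5.1]{thesis} follows \cite{ER} and uses the dominance order, but covers only $m\leq n$.
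We show that the partial sums which underlie the dominance order handle every case, provided that they range over all of $\Z$.
No analysis of the shape of geodesics is then needed.

\subsection{Main Results}

We reprove the following two theorems.

\begin{theorem}[Jennings \cite{paper,thesis}]\label{thm:diam}
Let $n\geq 1$ and $m\geq 0$.
\begin{enumerate}
\item For $n=1$, $\diam(\Ynm)=\binom{\lceil m/2\rceil+1}{2}+\binom{\lfloor m/2\rfloor+1}{2}$.
\item For $m\leq n$, $\diam(\Ynm)=\lfloor\frac{n(m+1)}{2}\rfloor$.
\item For $2\leq n\leq m$, put $d^0=\binom{\lfloor (m+n)/2\rfloor+1}{2}+\binom{\lceil (m-n)/2\rceil+1}{2}$. Then
\[
\diam(\Ynm)=
\begin{cases}
d^0 & \text{if $m-n$ is even or } n\leq\lceil\frac{m+1}{2}\rceil,\\
d^0+n-\lceil\frac{m+1}{2}\rceil & \text{otherwise.}
\end{cases}
\]
\end{enumerate}
In all cases the diameter equals the eccentricity of the vertex $0$.
\end{theorem}

\begin{theorem}[Jennings \cite{thesis}]\label{thm:aut}
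Let $n\geq 1$.
\begin{enumerate}
\item Let $m\geq 3$ and $(n,m)\neq(1,3)$. Then $\aut(\Ynm)\cong D_n\times C_2$ if $n$ and $m$ are both even, and $\aut(\Ynm)\cong D_{2n}$ otherwise. For $n=1$ this group is $C_2\times C_2$.
\item $\aut(\Y_{1,3})\cong D_4\times C_2$.
\item Let $m\leq 1$ and $N=n(m+1)$. Then $\aut(\Ynm)$ is trivial for $N=1$, is $C_2$ for $N=2$, and is $D_N$ for $N\geq 3$.
\end{enumerate}
\end{theorem}

Several ingredients come from earlier work.
Height functions are a standard tool for flip graphs; see Thurston \cite{Thurston} and Propp \cite{Propp}.
For domino tilings, the expression of the flip distance as an $\ell_1$-distance between height functions is due to Saldanha, Tomei, Casarin and Romualdo \cite{STCR}; see also \cite{PZ}.
A version with a minimum over translates, similar to our Lemma \ref{lem:dist}, appears for the Miura-ori flip graph in \cite[Section 6]{Gupta}.
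From \cite{thesis} we keep the two extremal vertices (one of them reflected), the idea of averaging the lengths of two competing routes, and the basic symmetries of $\Ynm$.
Grouping edges by means of $4$-cycles is familiar from the theory of hypercubes and median graphs.
Our contribution is to apply the distance formula to Yoke graphs, to replace the case analysis by the uniform estimates of Section \ref{sec:diam}, and to give the argument of Section \ref{sec:complete}.
The proofs use no result from the works cited.

\subsection{The Structure of the Paper}

Section \ref{sec:yoke} describes $\Ynm$ by height functions and proves the distance formula.
Section \ref{sec:diam} completes the proof of Theorem \ref{thm:diam}.
Section \ref{sec:aut}, which does not depend on Section \ref{sec:diam}, proves Theorem \ref{thm:aut} and also settles the omitted case $m=2$.

\section{The Yoke Graphs $\Ynm$}\label{sec:yoke}

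\subsection{Basic Definitions}

All graphs are simple.
We write $d$ for graph distance, and $\ecc(v)=\max_u d(u,v)$ for the \textbf{eccentricity} of $v$.
The dihedral group of order $2n$ is denoted by $D_n$.

\begin{definition}
Let $n\geq 1$ and $m\geq 0$.
The vertices of the \textbf{Yoke graph} $\Ynm$ are the tuples $v=(v_0,\dots,v_{m+1})\in\Z_n\times\{0,1\}^m\times\Z_n$ whose sum is $0$ modulo $n$.
Two distinct vertices are adjacent if, for some $0\leq i\leq m$, adding $1$ to entry $i$ and subtracting $1$ from entry $i+1$ turns one into the other.
The all-zero vertex is denoted by $0$.
\end{definition}

Let $e_0,\dots,e_m$ be the standard basis of $\Z^{m+1}$, let $\one=(1,\dots,1)$, and let $\|z\|=\sum_i|z_i|$.

\begin{definition}
A \textbf{height function} is a vector $x=(x_0,\dots,x_m)\in\Z^{m+1}$ with $x_i-x_{i-1}\in\{0,1\}$ for $1\leq i\leq m$.
It represents the vertex
\[
[x]=(x_0\bmod n,\ x_1-x_0,\ \dots,\ x_m-x_{m-1},\ -x_m\bmod n).
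\]
Let $H$ be the set of height functions.
A \textbf{step} is a move from $x\in H$ to a vector $x\pm e_i$ that is also in $H$.
\end{definition}

For example, $[(2,2,3,4)]=(2,0,1,1,2)$ in $\Y_{3,3}$.

Every vertex is represented by its sequence of partial sums.
Moreover, adding $e_i$ to $x$ adds $1$ to entry $i$ of $[x]$ and subtracts $1$ from entry $i+1$.
This gives the following.

\begin{observation}\label{obs:lift}
The map $x\mapsto[x]$ is onto, and $[x]=[y]$ if and only if $x=y+t\one$ for some $t\in n\Z$.
The neighbors of $[x]$ are the vertices $[x']\neq[x]$ such that $x'$ is one step from $x$.
In particular, every path starting at $[x]$ lifts to a sequence of steps starting at $x$.
\end{observation}

\subsection{The Distance Formula}

For $z\in\Z^{m+1}$ and $t\in\Z$, put
\[
F_z(t)=\|z-t\one\|=\sum_{i=0}^m|z_i-t|.
\]

\begin{lemma}[\textsc{Distance Lemma}]\label{lem:dist}
The graph $\Ynm$ is connected, and for all $x,y\in H$,
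\[
d([x],[y])=\min_{t\in n\Z}F_{x-y}(t).
\]
\end{lemma}

\begin{proof}
A path from $[x]$ to $[y]$ lifts to a sequence of steps from $x$ to $y+t\one$, for some $t\in n\Z$.
Each step changes one coordinate by $1$, so the path has length at least $F_{x-y}(t)$.

For the converse, it suffices to join any two height functions $x\neq y$ by $\|x-y\|$ steps, since every $y+t\one$ is a height function.
By symmetry, we may assume that $D=\{i:x_i>y_i\}$ is nonempty.
Choose $i\in D$ for which $2x_i-i$ is largest.
If $x-e_i\notin H$, then one of the following holds:
\begin{itemize}
\item $i>0$ and $x_{i-1}=x_i$, so that $x_{i-1}>y_i\geq y_{i-1}$;
\item $i<m$ and $x_{i+1}=x_i+1$, so that $x_{i+1}>y_i+1\geq y_{i+1}$.
\end{itemize}
Either way there is $j\in D$ with $2x_j-j=2x_i-i+1$, contrary to the choice of $i$.
Hence $x-e_i\in H$.
This step lowers $\|x-y\|$ by $1$, and induction finishes the proof.
\end{proof}

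\section{The Diameter of $\Ynm$}\label{sec:diam}

Put $r=\max\{0,\lceil\frac{m-n}{2}\rceil\}$, so that $0\leq m-2r\leq n$, and let
\[
A=\binom{r+1}{2}+\binom{m-r+1}{2},
\qquad
B=\Big\lfloor\frac{n(m+1)}{2}\Big\rfloor+r(r-1).
\]
We prove Theorem \ref{thm:diam} in the following form.

\begin{theorem}\label{thm:max}
For all $n\geq 1$ and $m\geq 0$, $\diam(\Ynm)=\ecc(0)=\max\{A,B\}$.
\end{theorem}

This follows from Lemmas \ref{lem:upper} and \ref{lem:lower} below.
Both use the function $T(p)=\sum_{i=0}^m|i-p|$.
It is convex and symmetric about $m/2$, so it is a nondecreasing function of $|p-m/2|$.
Note that $A=T(r)$.

\subsection{The Upper Bound}

\begin{lemma}\label{lem:upper}
$\diam(\Ynm)\leq\max\{A,B\}$.
\end{lemma}

\begin{proof}
Let $x,y\in H$ and $z=x-y$.
Consecutive entries of $z$ differ by at most $1$.
By Lemma \ref{lem:dist}, we need some $t\in n\Z$ with $F_z(t)\leq\max\{A,B\}$.
Consider the middle entries $z_r,\dots,z_{m-r}$.

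If one of them, say $z_p$, is a multiple of $n$, then $|z_i-z_p|\leq|i-p|$ gives
\[
F_z(z_p)\leq T(p)\leq T(r)=A.
\]

Otherwise, the middle entries all lie strictly between the same two consecutive multiples of $n$.
After subtracting a multiple of $n\one$ from $z$, we may assume that they lie in $[1,n-1]$.
For $1\leq j\leq r$, the entries $z_{r-j}$ and $z_{m-r+j}$ are then within distance $j-1$ of the interval $[0,n]$.
Since $|a|+|a-n|=n+2\dist(a,[0,n])$ for every $a$,
\[
F_z(0)+F_z(n)\leq n(m+1)+4\sum_{j=1}^r(j-1)=n(m+1)+2r(r-1).
\]
The smaller of the integers $F_z(0)$ and $F_z(n)$ is therefore at most $B$.
\end{proof}

\subsection{The Lower Bound}

\begin{lemma}\label{lem:lower}
$\ecc(0)\geq\max\{A,B\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:dist}, it suffices to find $x,y\in H$ with $F_x(t)\geq A$ and $F_y(t)\geq B$ for every $t\in n\Z$.

Let $x_i=i-r$.
Since $|r-m/2|\leq n/2$, no integer congruent to $r$ modulo $n$ is closer to $m/2$ than $r$ is.
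Hence $F_x(t)=T(r+t)\geq T(r)=A$.

Define $y\in H$ by
\[
y_i=
\begin{cases}
i-\lfloor\frac{m-n}{2}\rfloor & \text{if } i\leq m/2,\\
i-\lceil\frac{m-n}{2}\rceil & \text{if } i>m/2.
\end{cases}
\]
For $i<m/2$ we have $y_i+y_{m-i}=n$.
The inequality $|a|+|b|\geq|a\pm b|$ therefore gives
\[
|y_i-t|+|y_{m-i}-t|\geq\max\{|n-2t|,\ n-2y_i\}\geq n+2\max\{0,-y_i\}.
\]
If $m$ is even, the unpaired entry $y_{m/2}=\lceil n/2\rceil$ contributes at least $\lfloor n/2\rfloor$ to $F_y(t)$.
Finally, $-y_i\geq r-1-i$ for $0\leq i<r$.
Summing, we obtain
\[
F_y(t)\geq\Big\lfloor\frac{n(m+1)}{2}\Big\rfloor+2\sum_{i=0}^{r-1}(r-1-i)=B.\qedhere
\]
\end{proof}

\subsection{The Explicit Formula}

\begin{proof}[Proof of Theorem \ref{thm:diam}]
By Theorem \ref{thm:max}, it remains to compare $A$ and $B$.
If $m\leq n$, then $r=0$ and $A=\binom{m+1}{2}\leq\lfloor\frac{n(m+1)}{2}\rfloor=B$.
This is part 2.

If $n\leq m$, then $m-r=\lfloor\frac{m+n}{2}\rfloor$, so $A=d^0$.
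Expanding the binomial coefficients gives
\[
\begin{array}{lll}
A=\frac{n(m+1)}{2}+r(r+1), & B-A=-2r, & \text{if } m=n+2r;\\[4pt]
A=\frac{nm}{2}+r^2, & B-A=\lfloor\frac n2\rfloor-r=n-\lceil\frac{m+1}{2}\rceil, & \text{if } m=n+2r-1.
\end{array}
\]
This is part 3.
For $n=1\leq m$, the same computation gives $B\leq A$ with $r=\lfloor m/2\rfloor$, which is part 1.
For $(n,m)=(1,0)$, both sides in part 1 are $0$.
\end{proof}

\section{Automorphisms of $\Ynm$}\label{sec:aut}

\subsection{Fundamental Automorphisms}

\begin{definition}
Define three bijections of $H$ by
\[
\varphi(x)_i=x_i+1,\qquad
\tau(x)_i=i-x_i,\qquad
\alpha(x)_i=x_{m-i}+i-\lfloor m/2\rfloor.
\]
\end{definition}

These maps preserve steps and the relation $[x]=[y]$.
They therefore induce automorphisms of $\Ynm$, which we denote by the same letters.
Here $\varphi$ and $\tau$ are as in \cite{thesis}, and the reversal $\psi$ used there is $\tau\varphi^{\lfloor m/2\rfloor}\alpha$.
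Substitution gives the following relations.

\begin{observation}\label{obs:rel}
In $\aut(\Ynm)$,
\[
\varphi^n=\tau^2=1,\qquad \tau\varphi\tau=\varphi^{-1},\qquad \alpha\varphi=\varphi\alpha,\qquad \tau\alpha\tau=\alpha^{-1}.
\]
Moreover, $\alpha^2=1$ if $m$ is even, and $\alpha^2=\varphi$ if $m$ is odd.
\end{observation}

\subsection{The Automorphism Group of $\Ynm$}\label{sec:complete}

In this subsection $m\geq 3$ and $(n,m)\neq(1,3)$.
Thus $n(m+1)>4$, and distinct height functions $x,y$ with $\|x-y\|\leq 4$ represent distinct vertices.
In particular, an edge $[x]\sim[x\pm e_i]$ determines $i$.
We call $i$ its \textbf{label}, and call the edge an \textbf{$i$-edge}.
The maps $\varphi$ and $\tau$ preserve labels, while $\alpha$ replaces each label $i$ by $m-i$.

\begin{observation}\label{obs:edges}
Every vertex $v$ lies on exactly one $0$-edge and exactly one $m$-edge.
For $0<i<m$, it lies on one $i$-edge if $v_i\neq v_{i+1}$, and on none otherwise.
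\end{observation}

\begin{definition}
Two edges are \textbf{linked} if they have exactly one common endpoint and no $4$-cycle contains both.
\end{definition}

\begin{lemma}\label{lem:link}
\begin{enumerate}
\item Opposite edges of a $4$-cycle have the same label.
\item Two edges with a common endpoint are linked if and only if their labels differ by $1$.
\item Let $0\leq i,j\leq m$ with $|i-j|=1$. An $i$-edge is linked to exactly two $j$-edges if $j\in\{0,m\}$, and to exactly one otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
A $4$-cycle lifts to four steps, which must return to their starting point because $n(m+1)>4$.
Consecutive steps do not cancel, so the steps are $a,b,-a,-b$, with $a=\pm e_i$, $b=\pm e_j$ and $i\neq j$.
This proves part 1.
The difference $x_i-x_j$ takes three values on the lifted cycle, so $|i-j|\neq 1$.
Conversely, if $|i-j|\geq 2$, then an $i$-edge and a $j$-edge at a vertex change disjoint pairs of entries, so they span a $4$-cycle.
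This proves part 2.

For $j\in\{0,m\}$, both endpoints of an $i$-edge lie on a $j$-edge.
For $0<j<m$, the $i$-edge changes exactly one of $v_j$ and $v_{j+1}$, so exactly one of its endpoints lies on a $j$-edge.
This proves part 3.
\end{proof}

\begin{lemma}\label{lem:labels}
For every $f\in\aut(\Ynm)$, either $f$ or $\alpha f$ preserves all labels.
\end{lemma}

\begin{proof}
Automorphisms preserve links.
By Lemma \ref{lem:link}, the edges labeled $0$ or $m$ are those linked to exactly one edge.
Hence $f$ maps the $0$-edge and the $m$-edge at each vertex $v$ to the corresponding two edges at $f(v)$, either keeping or exchanging their labels.

The same alternative holds at both ends of any edge $uv$.
Indeed, since $m\geq 3$, some $j\in\{0,m\}$ differs from the label of $uv$ by at least $2$.
The $j$-edges at $u$ and at $v$ are then opposite in a $4$-cycle, so their images have the same label.
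By connectivity, the same alternative holds at all vertices.
Thus $f$ or $\alpha f$ preserves the set of $0$-edges.

By parts 2 and 3 of Lemma \ref{lem:link}, the label of an edge is the least number of links needed to get from it to a $0$-edge.
So all labels are preserved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aut}, part 1]
Let $K$ be the group of label-preserving automorphisms.
The graph is connected and the edges at a vertex have distinct labels, so an element of $K$ is determined by the image of $0$.
This image has valency $2$.
The vertices of valency $2$ are those with $v_1=\dots=v_m$, namely the $2n$ vertices $\varphi^k(0)$ and $\varphi^k\tau(0)$, $0\leq k<n$.
Hence $K=\langle\varphi,\tau\rangle$ has order $2n$, and $K\cong D_n$ by Observation \ref{obs:rel}.
By Lemma \ref{lem:labels}, $\aut(\Ynm)=\langle\varphi,\tau,\alpha\rangle$ has order $4n$.

If $m$ is odd, this group is generated by $\alpha$ and $\tau$, with $\alpha^{2n}=\tau^2=1$ and $\tau\alpha\tau=\alpha^{-1}$.
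It is therefore $D_{2n}$.
If $m$ is even, then $\alpha$ is a central involution outside $K$, so the group is $D_n\times C_2$.
For odd $n$, the latter is isomorphic to $D_{2n}$.
\end{proof}

\subsection{The Small Cases}

\begin{proof}[Proof of Theorem \ref{thm:aut}, parts 2 and 3]
Write the vertices of $\Y_{1,3}$ as words $v_1v_2v_3$, and arrange them in five layers:
\[
\{000\},\quad\{100,001\},\quad\{010,101\},\quad\{110,011\},\quad\{111\}.
\]
Two vertices are adjacent exactly when they lie in consecutive layers.
The layers are the classes of vertices with equal neighborhoods, so an automorphism keeps or reverses their order.
The group is therefore generated by the swaps inside the three middle layers, together with an involution that reverses the layers.
This involution exchanges the first and third swaps and commutes with the second.
Hence the group is $(C_2\wr C_2)\times C_2\cong D_4\times C_2$.

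If $m\leq 1$, then $[x]\mapsto\sum_i x_i$ identifies the vertices with $\Z_N$, and the edges join consecutive residues.
So $\Ynm$ is a point, an edge or an $N$-cycle.
Its group is again $\langle\varphi,\tau,\alpha\rangle$, since $\tau$ is a reflection, and $\varphi$ (for $m=0$) or $\alpha$ (for $m=1$) is the rotation by one place.
\end{proof}

\begin{remark}
The case $m=2$, which is not treated in \cite{thesis}, can also be read off.
For $h\in\Z_n$, let $a_h=[(h-1,h,h)]$ and $b_h=[(h,h,h+1)]$.
These are the vertices of valency $3$.
The graph consists of the edges $b_h\sim a_{h+1}$ and, for each $h$, two paths of length $2$ from $a_h$ to $b_h$.
An automorphism permutes the $a_h$ and $b_h$ by one of the $2n$ symmetries of this alternating cycle, and may then exchange each pair of parallel paths independently.
Hence $\aut(\Y_{n,2})\cong C_2^n\rtimes D_n$.
\end{remark}

\end{document}
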